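# Almost Optimal Universal Rendezvous in the Plane and in Higher Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two anonymous agents run the same deterministic algorithm and must come within an unknown distance $r$ of each other. They may differ, in ways unknown to them, in clock rate, speed, orientation, chirality and wake-up time. Bouchard, Dieudonné, Pelc and Petit determined which instances are feasible in the plane. They also gave one algorithm that solves almost all feasible instances, in superpolynomial time.

We determine, up to a polylogarithmic factor, how much time is needed. Let $d$ bound the initial distance. In the plane, clock rates differing by $\varepsilon$ allow rendezvous in time $d^2/r+d/\varepsilon$. Coordinate systems differing by a small amount $\mu$ allow time $d^2/(\mu r)$. If only the delay breaks the symmetry, and it exceeds the feasibility threshold by $e$, the time is $d^2/r+d^{3/2}/\sqrt e$ for equal chiralities and $d^2/r+d^2/e$ for opposite ones. A single algorithm, with no knowledge of the instance, attains all four bounds up to a polylogarithmic factor. We prove matching lower bounds, even for algorithms that know these parameters. We obtain these results, together with the characterization of feasible instances, in every dimension $n\ge2$.

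**Keywords:** anonymous agent, rendezvous, symmetry breaking, time complexity, lower bound

## 1 Introduction

### 1.1 The background and the problem

Two identical deterministic agents in empty space can meet only if something distinguishes their executions. One clock may run faster, one compass may be turned, or one agent may wake up later. Czyzowicz, Gąsieniec, Killick and Kranakis [6] and Pelc and Yadav [14] showed that agents can exploit such differences without knowing them. Bouchard, Dieudonné, Pelc and Petit [5] unified these results in the plane. Their algorithm solves every feasible instance, except those in which the delay lies exactly at the threshold of feasibility.

This settles whether the agents can meet, but not whether they can do so in reasonable time. Phase $i$ of the algorithm of [5] explores distances $O(2^i)$ and contains a wait of length $2^{15i^2}$. Even with all other parameters bounded, agents at distance $d$ therefore need time $2^{\Omega(\log^2d)}$. By comparison, a motionless target can be found in time close to $d^2/r$. We study the following question.

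> How much time does it take to turn a small, unknown difference between two agents into rendezvous, and can one algorithm do this optimally for every kind of difference?

### 1.2 The model

We use the model of [5], stated in $\mathbb R^n$ for a fixed $n\ge2$. Agents are points. They execute instructions of two kinds: move straight over a given distance, or wait for a given time. Each agent interprets the instructions in its own coordinate system, whose origin is its initial position, called its *home*. Its unit of length is the distance it covers in one unit of its own time. An agent is at home until it wakes up. When the agents are at distance at most $r$, they see each other and stop forever.

Let $A$ be the agent that wakes up first and $B$ the other one. We use the coordinates and units of $A$, and count time from its wake-up. An *instance* is a tuple $(r,p,Q,\tau,v,t)$, where:

- $r>0$ is the visibility radius, and $p$ is the home of $B$;
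- $Q\in O(n)$ is the orientation of the axes of $B$;
- $\tau>0$ is the time unit of $B$, and $v>0$ is its speed;
- $t\ge0$ is the wake-up time of $B$.

The length unit of $B$ is $\lambda=\tau v$. In the plane, $Q$ is a rotation by an angle $\phi$ if the chiralities agree, and a reflection otherwise. We assume $|p|>r$. An instance is *synchronous* if $\tau=v=1$. It is *feasible* if some algorithm, possibly designed for it, solves it.

The agents receive no input before they meet. Hence an algorithm is a $1$-Lipschitz curve $\gamma:\mathbb R\to\mathbb R^n$ with $\gamma(s)=0$ for $s\le0$. Rendezvous occurs at the first time $s$ at which
$$|\Delta(s)-p|\le r,\qquad\text{where}\quad \Delta(s)=\gamma(s)-\lambda Q\,\gamma\Big(\frac{s-t}{\tau}\Big).$$

### 1.3 Our results

Let $d\ge\max\{|p|,8r,1\}$. In the plane, our results are summarized by the following table.

| What breaks the symmetry | Time, up to a polylogarithmic factor |
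|---|---|
| Clock rates ($\tau\ne1$) | $d^2/r+d/\lvert\tau-1\rvert$ |
| Coordinate systems ($\mu>0$) | $(d^2/r)(1+1/\mu)$ |
| Delay only, parallel axes | $d^2/r+d^{3/2}/\sqrt e$ |
| Delay only, opposite chiralities | $d^2/r+d^2/e$ |

Here $\mu=\sqrt{1-2\lambda\cos\phi+\lambda^2}$ for equal chiralities, and $\mu=|1-\lambda|$ for opposite ones. The last two rows concern synchronous instances. In them, $e\le d$ is a lower bound on the amount by which $t$ exceeds the feasibility threshold of [5].

One algorithm attains all these bounds, and it solves every instance covered by [5]. Its guarantee also contains an additive term $v$, which matters only if the ratio of the speeds exceeds the bound itself. Each row has a matching lower bound, in the worst case over the attributes that the row does not fix.

The table shows that the differences are not equally useful. A small clock skew is paid for additively, whereas a small compass error multiplies the time. Near the feasibility threshold, the time grows as $e^{-1/2}$ or as $e^{-1}$, depending on chirality.

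We prove the theorems in $\mathbb R^n$. There the time near the threshold grows as $e^{-(n+k-1)/2}$, where $k$ is the rank of $I-Q$. For this case in dimension $n\geq3$, our upper and lower bounds match for each fixed $Q$, but not uniformly in $Q$.

### 1.4 Related work

Randomized rendezvous is treated in the book [2], and deterministic rendezvous in the survey [12]. Agents with distinct labels can approach each other in the plane at polynomial cost [8]. Anonymous finite automata using pebbles were recently studied in [3].

Differences of attributes have been used in several settings. Feinerman et al. [9] studied agents of different speeds on a cycle. Czyzowicz, Killick and Kranakis [7] studied different clocks on a line. Pelc and Yadav [13] used delays in graphs, and showed that the time must there be exponential in the initial distance for some instances. Our results show that this does not happen in Euclidean space of fixed dimension.

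The closest papers are [5], [6] and [14]. The paper [6] assumes simultaneous wake-up in the plane. For equal clocks, it already attains time $d^2/(\mu r)$ up to one logarithmic factor, so this special case of our second upper bound is not new. The paper [14] treats delays when all other attributes are equal. The papers [5] and [14] concern feasibility and do not optimize time. We know of no earlier polynomial bound for the whole range of instances of [5], and of no earlier lower bound in this model that depends on $\tau$, $\mu$ or $e$.

We use several known ideas. Letting one agent search while the other waits comes from [5, 6]. Reducing simultaneous rendezvous to a search after a linear change of coordinates comes from [6]. The observation that a critical delay forces straight moves underlies the impossibility proofs of [5, 14], and we make it quantitative. Our derandomization follows the existence proof for universal traversal sequences [1]. Our probability estimates are in the spirit of integral geometry [15].

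## 2 Terminology and preliminaries

The letters $c,C$ denote positive constants that depend only on $n$ and may change from line to line. The same convention applies to $O(\cdot)$ and $\Theta(\cdot)$. We write $x_E$ for the orthogonal projection of $x$ on a subspace $E$.

For any number $d\ge\max\{|p|,8r,1\}$, put
$$V=d^n/r^{n-1}.$$
Note that $d\le V$ and $Vr\ge d^2\geq 1$.

Let $\Lambda=\max\{1,\lambda\}$ and $M=I-\lambda Q$. Put $F=\ker M$, $N=F^\perp$ and $k=\dim N$. Since $M$ is normal, it maps $N$ bijectively onto $N$. If $M$ is singular, then $\lambda=1$ and $F$ is the space fixed by $Q$. Let $\mu_1\ge\dots\ge\mu_k$ be the nonzero singular values of $M$, and put
$$\alpha=\frac{\mu_2\cdots\mu_k}{\mu_k^{\,k}}\qquad(\alpha=1\text{ if }k=0).$$
For $k\ge1$ we have $\alpha\ge1/\mu_k$ and $\mu_1\le2\Lambda$.

The *slack* of a synchronous instance with singular $M$ is $t+r-|p_F|$. In the plane, $|p_F|$ equals $|p|$ if $Q=I$. If $Q$ is a reflection, $|p_F|$ is the distance between the projections of the homes on the canonical line of [5].

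**Definition 2.1.** We distinguish three types of instances, each with its own bound. Types 1 and 2 may overlap.

- **Type 1:** $\tau\ne1$. Put $W_1=V+d/|\tau-1|$.
- **Type 2:** $M$ is invertible. Put $W_2=V+\alpha V$.
- **Type 3:** the instance is synchronous, $M$ is singular, and the slack is positive. For any $e\in(0,d]$ not exceeding the slack, put
$$W_3=V+\alpha Y,\qquad Y=V\Big(\frac de\Big)^{(k-1)/2}\Big(1+\frac re\Big)^{n/2}.$$

For $n=2$, these formulas give the table of Section 1.3. For type 3 we use the abbreviations
$$\rho=\min\{r,e\},\qquad h=\sqrt{r\rho},\qquad\theta=\sqrt{e/d}.$$
Since $r/\rho\le1+r/e\le2r/\rho$, we have
$$Y=\Theta\Big(\frac{d^n}{\theta^{k-1}\rho\,h^{n-2}}\Big).\tag{1}$$

We need two elementary geometric facts.

**Lemma 2.1.** *Let $\omega$ be a uniformly random unit vector, and let $E$ be a subspace of dimension $m$, where $1\le m\le n-1$. Then $\omega_E$ has density $c(1-|y|^2)^{(n-m-2)/2}$ on the unit ball of $E$. The direction of $\omega_{E^\perp}$ is uniform and independent of $\omega_E$. In any orthonormal coordinates,*
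$$\Pr\big[\,|\omega_l|\le b_l\text{ for }l=1,\dots,m\,\big]\le Cb_1\cdots b_m.$$

**Proof.** The first two statements are standard. For the last one, drop the constraints with $b_l>1/(2\sqrt n)$. This changes the product by at most a constant factor in the required direction. The remaining constraints define a box inside the ball of radius $1/2$, where the marginal density is bounded. $\square$

**Lemma 2.2.** *Two balls in $\mathbb R^m$ have radii $R\le R'$, and their centers are at distance at most $R+R'-\delta$, where $0<\delta\le R$. Then their intersection has volume at least $c\,\delta(\delta R)^{(m-1)/2}$.*

**Proof.** The larger ball contains a ball of radius $R$ whose center is within $2R-\delta$ of the center of the smaller one. The intersection of these two equal balls contains a cap of height $\delta/2$. This cap contains a cone of height $\delta/2$ whose base has radius at least $\sqrt{\delta R/2}$. $\square$

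## 3 The Time of Universal Rendezvous

This section proves our two main theorems.

**Theorem 3.1.** *For every $n\ge2$ there is a deterministic algorithm* `FastRV`, *taking no input, that solves every instance of type $j\in\{1,2,3\}$ in time*
$$O\big((W_j+v)\log^8(W_j+v)\big).$$

**Theorem 3.2.** *Fix $r>0$ and $d\ge\max\{8r,1\}$. In each case below, every algorithm needs the stated time on some instance with visibility radius $r$ and $|p|\le d$. The algorithm may depend on all the fixed quantities.*

1. *Fix $\tau\ne1$. Time $cW_1$ is needed on an instance with this $\tau$ and with $v=1$.*
2. *Fix $v$ and $Q$ such that $I-vQ$ is invertible. Time $cW_2$ is needed on an instance with $\tau=1$, speed $v$, and orientation conjugate to $Q$.*
3. *Fix $e\in(0,d]$ and $Q$ such that $I-Q$ is singular. Time $c(V+Y)$ is needed on a synchronous instance with slack at least $e$ and orientation conjugate to $Q$.*

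In case 3, the quantities $V+Y$ and $W_3$ differ by a factor depending only on $Q$. In the plane this factor is at most $2$, because there $\alpha\in\{1/2,1\}$.

### 3.1 Algorithm `FastRV` and proof of Theorem 3.1

#### 3.1.1 Intuition

Call the difference between the two clock readings the *gap*. The algorithm treats large, medium and small gaps separately.

Each agent stays at home except during short *windows*. A window begins and ends with an exhaustive search. The windows are placed so that different windows cannot keep coinciding, whatever the clock rates. Consequently, either one of the searches finds the other agent at home, or the two agents execute the same window with a gap not much longer than a search.

The middle of a window is its *core*. Suppose first that the gap is at least a constant times $d$. This may be far too short for a whole search. We therefore cut the search into excursions of length about $d$, and replace each of them by a wait with probability $1/2$. The agents execute different excursions at any moment, so a constant fraction of the search is directed at a motionless target. A clock skew creates such a gap after time $d/|\tau-1|$, and this is why $W_1$ is a sum.

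If the gap is smaller, the agents are usually on the same segment of their trajectories. Then $\Delta$ moves along a line with velocity about $M\omega$, where $\omega$ is the direction of the segment. We show that a random segment brings $\Delta$ close to $p$ at the optimal rate. This fails when $M=0$, since $\Delta$ then stays still. In that case we use a corner: while one agent has passed the corner and the other has not, $\Delta$ traverses a chord of the sphere of radius $t$. Small slack requires shallow corners.

Randomness is used only to prove that a good core exists. One fixed core will work for all relevant instances.

#### 3.1.2 Algorithm

Procedure `Search`$(i)$ considers $D=1,2,4,\dots,2^i$ in turn. It puts
$$q=\big\lceil2n(2^{i+1}/D)^{1/(n-1)}\big\rceil$$
and divides $[-D,D]$ into $q$ equal parts. It traverses all segments of the cube $[-D,D]^n$ that are parallel to the first axis and whose other coordinates are division points. It then returns home.

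Each value of $D$ costs time $O(2^i)$. We add waiting so that the procedure lasts exactly $P_i=Ki2^i$, for a suitable positive integer $K=K(n)$.

If $V\le2^i$, then `Search`$(i)$ passes within $r$ of every point at distance at most $d$ from home. Indeed, for the value $D\in[d,2d)$ we have $q\ge2nd/r$, and every point of the cube is within $\sqrt n\,D/q\le r$ of a traversed segment.

Define
$$Z_i=iP_i,\qquad H_i=42Ki^42^i,\qquad G_i=H_i-2P_i,\qquad S_i=100\,i^2H_i.$$
Procedure `Core`$(i)$ lasts $G_i$, and it starts and ends at home. It is fixed in Lemma 3.4.

> **Algorithm** `FastRV` (interrupted as soon as the other agent is seen)
>
> **for** $i=1,2,3,\dots$ **do**
> 1. wait until the local clock shows $S_i$
> 2. execute `Search`$(i)$
> 3. execute `Core`$(i)$
> 4. execute `Search`$(i)$

Window $i$ is the interval $[S_i,S_i+H_i]$ of local time. Different windows are disjoint.

We will choose `Core`$(i)$ among the outcomes of a *random core*, built from the following *trials*. Each trial starts and ends at home, and $\omega$ denotes a uniformly random unit vector.

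- `Hunt`$(L)$ lasts $2L$. With probability $1/2$, wait. Otherwise go to $L\omega$ and return.
- `Line`$(L)$ lasts $12L$. Choose $x$ uniformly in the ball of radius $4L$, independently of $\omega$. Go to $x-L\omega$ and wait until time $5L$ of the trial. Go to $x+L\omega$, return home, and wait.
- `Bend`$(L,\beta)$ lasts $4L$. Choose a uniformly random orthonormal pair $(\nu,\eta)$, and independently choose $b$ uniformly in $[1-\beta,1]$. Put $\omega_\pm=b\nu\pm\sqrt{1-b^2}\,\eta$. Move by $L\omega_-$ and then by $L\omega_+$, return home, and wait.

We allow $L=2^j$ with $|j|\le2i$, and $\beta=2^{-j}$ with $0\le j\le4i$. This gives at most $35i^2$ kinds of trials. Each kind receives a *slot* of duration $Z_i$. The slot contains as many independent trials of that kind as fit, followed by waiting.

The random core waits for time $Z_i$, runs all the slots, and waits until time $G_i$. Since $G_i\ge40i^2Z_i$, the last wait is at least $Z_i$. Both agents execute the same outcome of the random choices.

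#### 3.1.3 Correctness and time

We first analyze a core in isolation. Let $\Gamma$ be its trajectory, extended by $0$ outside $[0,G_i]$.

A *situation* is a tuple $(r,p,Q,\lambda,\kappa,g_0)$. It means that when $A$ is at time $s$ of the core, $B$ is at time $s-g(s)$ of the core, where $g(s)=g_0+\kappa s$. In this part of the proof we write
$$\Delta(s)=\Gamma(s)-\lambda Q\,\Gamma(s-g(s)).$$

A situation is *$i$-admissible* if $|p|>r$, $|\kappa|\le1/2$, $\lambda\le2^{i+1}$, and one of the following holds for some $d\ge\max\{|p|,8r,1\}$.

- **(a)** $V\le2^i$, and $4d/\Lambda\le|g|\le3P_i$ on $[0,G_i]$.
- **(b)** $M$ is invertible, $W_2\le2^i$, $\lambda|\kappa|\le\mu_n/2$, and $|g|\le8d/\Lambda$ on $[0,G_i]$.
- **(c)** $\lambda=1$, $\kappa=0$, $M$ is singular, and $g_0=t\in[0,8d]$. Moreover, $W_3\le2^i$ for some $0<e\le\min\{d,\,t+r-|p_F|\}$.

In cases (a) and (b), put $\rho=h=r$. In all three cases,
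$$\rho\ge4^{-i}.\tag{2}$$
Indeed, $r\ge1/V\ge2^{-i}$. In case (c), the inequality $Vr\ge d^2$ gives $W_3\ge1/(2e)$ if $k\ge1$, and $W_3\ge e^{-1/2}$ if $k=0$.

A time $s$ is a *hit* if both $s$ and $s-g(s)$ lie in $[1,G_i-1]$ and $|\Delta(s)-p|\le r-\rho/4$. The condition on the times holds whenever both agents are in a slot. In Lemmas 3.1 to 3.3, $i$ is larger than a constant depending on $n$. This ensures in particular that the values of $L$ and $\beta$ used in the proofs are allowed.

**Lemma 3.1.** *In case (a), the random core has no hit with probability at most $\exp(-ci^2)$.*

**Proof.** Call the agent with length unit $\Lambda$ the hunter, and call the other one the prey. Consider the slot of `Hunt`$(L)$ with $d/\Lambda\le L<2d/\Lambda$. Keep the trials that are at least $4P_i$ away from both ends of the slot. There are at least $cZ_i/L$ of them. While the hunter executes one of them, the prey is in the same slot.

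The clock rates differ by a factor of at most $2$. Hence a trial of either agent overlaps at most three trials of the other. Since $|g|>2L$, the agents never execute the same trial at the same time.

For a kept trial, consider the event that both of the following hold:

- the hunter moves, in a direction within angle $r/(2d)$ of the direction to the home of the prey;
- all the overlapping trials of the prey are waits.

This event has probability at least $c(r/d)^{n-1}$. It yields a hit, because the hunter travels a distance $\Lambda L\ge d$.

Each event depends on at most four trials, and each trial affects at most four events. We can thus greedily select a $1/13$ fraction of the events that depend on disjoint sets of trials. The selected events are independent. Their probabilities sum to at least
$$c\,\frac{Z_i}{L}\Big(\frac rd\Big)^{n-1}\ge\frac{cZ_i}V\ge ci^2.\qquad\square$$

The next two lemmas use the following observation. Suppose that a trial of duration $\ell$ yields a hit with probability $\pi$, regardless of the other trials, and that
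$$\pi/\ell\ge c\,2^{-i}.\tag{3}$$
Then $\ell\le Z_i$, so its slot contains at least $Z_i/(2\ell)$ trials. They all fail with probability at most $\exp(-ci^2)$.

**Lemma 3.2.** *In case (b), and in case (c) with $k\ge1$, the random core has no hit with probability at most $\exp(-ci^2)$.*

**Proof.** Consider a trial `Line`$(L)$ with $32d/\mu_k\le L<64d/\mu_k$. Since $\mu_k\le2\Lambda$, we have $|g|\le L/2$. Let $s_0$ be the time at which $A$ is at the midpoint $x$ of the segment. This time does not depend on $x$ or $\omega$.

For $|\sigma|\le L/2$, both agents are on the segment at time $s_0+\sigma$. Hence
$$\Delta(s_0+\sigma)-p=Mx+\sigma w-q,$$
where
$$w=M\omega+\lambda\kappa Q\omega,\qquad q=p-\lambda g(s_0)Q\omega.$$
In both cases we have $w\in N$, $|w|\ge|M\omega|/2$, $|M^{-1}w|\le3/2$ and $|q|\le9d$. Here $M^{-1}$ is the inverse on $N$.

Let $\mathcal E$ be the event $|q_F|\le r-\rho/2$. It depends only on $\omega$, and it always holds in case (b). Fix $\omega$ satisfying $\mathcal E$. Since $(r-\rho/2)^2+h^2/4\le(r-\rho/4)^2$, there is a hit whenever $Mx_N$ belongs to the tube
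$$\{\,q_N-\sigma w+z:\ |\sigma|\le L/2,\ z\in N,\ |z|\le h/2\,\}.$$
This tube has $k$-dimensional volume at least $cL|M\omega|h^{k-1}$. Its preimage in $N$ lies in the ball of radius $10d/\mu_k+3L/4\le2L$. On that ball, $x_N$ has density at least $cL^{-k}$. So the conditional probability of a hit is at least
$$\frac{c\,|M\omega|\,h^{k-1}}{L^{k-1}\mu_1\cdots\mu_k}.$$

The direction of $\omega_N$ is uniform and independent of $\omega_F$. Thus the expectation of $|M\omega|$ given $\omega_F$ is at least $c\mu_1|\omega_N|$. Averaging over $\omega$ gives
$$\frac\pi{12L}\ge\frac{c\,h^{k-1}J}{\alpha\,d^k},\qquad\text{where}\quad J=\mathbb E\big[\,|\omega_N|\,\mathbf 1_{\mathcal E}\big].\tag{4}$$
In case (b) we have $J=1$, $k=n$ and $h=r$. The right side of (4) is then $c/(\alpha V)$, which proves (3).

Now consider case (c), and put $m=n-k$. Here $q_F=p_F-t\omega_F$. By Lemma 2.1,
$$J=c\int_{|y|\le1,\ |ty-p_F|\le r-\rho/2}(1-|y|^2)^{(k-1)/2}\,dy,$$
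where $y$ ranges over $F$. We claim that
$$J\ge c\,\theta^{k-1}\,\frac\rho d\Big(\frac hd\Big)^{m-1}.\tag{5}$$

Suppose first that $t\le e/4$. Every $y$ in the unit ball satisfies $|ty-p_F|\le2t+r-e\le r-\rho/2$. So $J\ge c$, and (5) holds.

Suppose next that $t>e/4$. Consider two balls in $F$: one with center $0$ and radius $t-e/8\ge t/2$, and one with center $p_F$ and radius $r-\rho/2\ge r/2$. Since $|p_F|\le t+r-e$, Lemma 2.2 applies with $\delta=\rho/8$. Therefore the set of $y$ such that $ty$ lies in both balls has volume at least
$$c\,\frac\rho t\Big(\frac{\rho\min\{r,t\}}{t^2}\Big)^{(m-1)/2}\ge c\,\frac\rho d\Big(\frac hd\Big)^{m-1}.$$
The last step uses $t\le8d$ and $r\le d$. On this set, $1-|y|^2\ge e/(8t)\ge\theta^2/64$. This proves (5).

By (1), (4) and (5), we get $\pi/(12L)\ge c/(\alpha Y)$, which proves (3). $\square$

**Lemma 3.3.** *In case (c) with $k=0$, the random core has no hit with probability at most $\exp(-ci^2)$.*

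**Proof.** Here $Q=I$. Consider a trial `Bend`$(L,\beta)$ with $8d\le L<16d$. When $A$ has passed the corner by $\sigma\in[0,t]$, we have $\Delta=\sigma\omega_++(t-\sigma)\omega_-$. Thus $\Delta$ traverses the chord from $t\omega_-$ to $t\omega_+$. This chord has direction $\eta$ and midpoint $tb\nu$.

Let $e^*=t+r-|p|$ be the exact slack. Then $e\le e^*<t$. We distinguish two cases.

*Case 1: $e^*\ge r/2$.* Take $\beta=1$. We have $t>r/2$ and $|p|\le t+r/2$. Hence some ball $\mathcal B$ of radius $r/8$ lies both in the ball of radius $t$ about $0$ and in the ball of radius $3r/4$ about $p$.

Given $\eta$, the midpoint of the chord has density at least $ct^{1-n}$ on the ball of radius $t$ in $\eta^\perp$. If the midpoint lies in the projection of $\mathcal B$ on $\eta^\perp$, then the chord meets $\mathcal B$ and there is a hit. So $\pi\ge c(r/d)^{n-1}$. This gives $\pi/(4L)\ge c/V$, which proves (3).

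*Case 2: $e^*<r/2$.* Now $\rho=e$. Take $\beta$ with $e^*/(8t)<\beta\le e^*/(4t)$. All points of the chord have norm in $[t-e^*/4,\,t]$.

Put $\delta=\sqrt{re^*}/(4d)$. If a point $y$ of the chord makes an angle at most $\delta$ with $p$, then
$$|y-p|^2\le(|p|-|y|)^2+|p||y|\delta^2\le\Big(r-\frac{3e^*}4\Big)^2+\frac{re^*}2\le\Big(r-\frac{e^*}4\Big)^2.$$
So such a point gives a hit.

With probability $1/2$ we have $b\le1-\beta/2$. The radial projection of the chord on the unit sphere is then a uniformly rotated great-circle arc of length
$$2\arccos b\ge2\sqrt\beta\ge c\sqrt{e^*/d}.$$
Such an arc passes within $\delta$ of a given point with probability at least $c\sqrt{e^*/d}\;\delta^{n-2}$. Since $e^*\ge e$, we obtain
$$\frac\pi{4L}\ge\frac{c\,\theta h^{n-2}}{d^{n-1}}\ge\frac cY.$$
The last step is (1) with $k=0$ and $\rho=\theta^2d$. This proves (3). $\square$

We now remove the randomness.

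**Lemma 3.4.** *There is a constant $i_1=i_1(n)$ such that, for every $i\ge i_1$, one can fix* `Core`$(i)$ *with the following property. In every $i$-admissible situation there is a time $s$ such that $s$ and $s-g(s)$ lie in $[0,G_i]$ and $|\Delta(s)-p|\le r$.*

**Proof.** The admissible situations lie in a cube of side $2^{O(i)}$ in $\mathbb R^{n^2+n+4}$. Choose a maximal subset of them whose points are pairwise at least $2^{-6i}$ apart in the maximum norm. This subset has $2^{O(i)}$ points. By Lemmas 3.1 to 3.3 and the union bound, for large $i$ some outcome of the random core has a hit in each of these situations. Fix such an outcome.

Every admissible situation is within $2^{-6i}$ of a chosen one. Take a hit $s$ of the chosen one. The curve $\Gamma$ is $1$-Lipschitz, $|\Gamma|\le G_i$, and $\lambda\le2^{i+1}$. Hence passing to the nearby situation changes each of $r$, $p$, $g(s)$ and $\Delta(s)$ by
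$$O(2^iG_i2^{-6i})=O(i^42^{-4i}).$$
By (2), the hit has a margin of at least $4^{-i}/4$ in distance. It also has a margin of $1$ in time. For large $i$, these margins absorb the changes. $\square$

For $i<i_1$, let `Core`$(i)$ be a wait. The cores are computable. Indeed, for a list of instructions of a given length, the property in Lemma 3.4 is a first-order condition over the reals. A list with algebraic parameters can therefore be found by quantifier elimination [4].

We return to the whole execution. From now on,
$$\kappa=1-\frac1\tau,\qquad g(s)=s-\frac{s-t}\tau=\kappa s+\frac t\tau,$$
where $s$ is absolute time. The next lemma shows that the searches handle all large gaps.

**Lemma 3.5.** *Let $i\ge20$, $V\le2^i$ and $t\le H_i$. Suppose that there is no rendezvous by time $S_{i+1}+H_{i+1}$. Then $|\kappa|\le1/2$ and $\tau\le2$. Moreover, for $a\in\{i,i+1\}$, we have $|g|\le3P_a$ throughout window $a$ of $A$.*

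**Proof.** Put $\eta_j=H_j/S_j=1/(100j^2)$. Each of the windows $i$ and $i+1$ of $A$ overlaps some window of $B$, since otherwise `Search` would find $B$ at home.

Suppose that window $a\in\{i,i+1\}$ of $A$ overlaps window $j$ of $B$ at time $s$. Since $t\le H_a$, the number $s-t$ lies both in $S_a[1-\eta_a,1+\eta_a]$ and in $\tau S_j[1,1+\eta_j]$. Hence
$$\Big|\ln\frac{S_a}{\tau S_j}\Big|\le2\eta_a+\eta_j.\tag{6}$$

Let $j$ and $j'$ be any windows of $B$ overlapping windows $i$ and $i+1$ of $A$, respectively. Subtracting the two instances of (6) gives
$$\Big|\ln\frac{S_{i+1}}{S_i}-\ln\frac{S_{j'}}{S_j}\Big|\le4\eta_i+\eta_j+\eta_{j'}\le0.06.\tag{7}$$
We have $\ln(S_{i+1}/S_i)=\ln2+6\ln(1+1/i)\in[\ln2,1]$. The second logarithm in (7) is at most $0$ if $j'\le j$, and at least $\ln4$ if $j'\ge j+2$. Therefore $j'=j+1$.

Suppose that $j\ne i$, and put $l=\min\{i,j\}$. The left side of (7) is at least
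$$6\ln\frac{(l+1)^2}{l(l+2)}\ge\frac6{(l+1)^2}\ge\frac{1.5}{l^2}.$$
But $4\eta_i+\eta_j+\eta_{j'}\le0.06/l^2$, a contradiction. So, for $a\in\{i,i+1\}$, window $a$ of $A$ overlaps no window of $B$ other than window $a$. By (6) we also have $|\ln\tau|\le0.03$, which gives the bounds on $\kappa$ and $\tau$.

During one `Search`$(a)$ of $A$, the clock of $B$ advances by at most $2P_a$. If $g(S_a)\ge2P_a$, then $A$ completes its first search before $B$ starts window $a$. If $g(S_a+H_a)\le-2P_a$, then $A$ starts its last search after $B$ has finished window $a$. In either case $A$ finds $B$ at home. Consequently,
$$g(S_a)<2P_a\qquad\text{and}\qquad g(S_a+H_a)>-2P_a.$$
If $\kappa\le0$, then $g$ is nonincreasing, and the claim follows. If $\kappa>0$, then $0<g(s)\le(s/S_a)\,g(S_a)\le3P_a$ throughout the window. $\square$

**Proof of Theorem 3.1.** Let $i_0$ be the least integer such that $i_0\ge\max\{i_1,20\}$ and $2^{i_0}\ge W_j+v$. If $t\ge2S_{i_0}$, then $A$ finds the sleeping agent $B$ in window $i_0$, within the required time.

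Otherwise, let $i\ge i_0$ be the least integer such that $H_i\ge2S_{i_0}$. Then $t\le H_i$, $2^i=O(i_0^22^{i_0})$ and $i=O(i_0)$. Thus
$$S_{i+1}+H_{i+1}=O(i_0^82^{i_0}).$$
Assume for a contradiction that there is no rendezvous by this time. Lemma 3.5 applies, and in particular $\lambda\le2^{i+1}$.

For $a\in\{i,i+1\}$, the agents execute `Core`$(a)$ in the situation with $g_0=g(S_a+P_a)$. By Lemma 3.4, this situation is not $a$-admissible. Since condition (a) fails, each of the two windows contains a time at which $|g|<4d/\Lambda$. These two times are at least $0.99S_i$ apart. Hence
$$|\kappa|\le\frac{9d}{\Lambda S_i}.\tag{8}$$
It follows that, throughout window $i$,
$$|g|\le\frac{4d}\Lambda+|\kappa|H_i\le\frac{8d}\Lambda.$$

We obtain a contradiction for each type.

- **Type 1.** By (8), $|\tau-1|=\tau|\kappa|\le18d/S_i<d/2^i$. This contradicts $W_1\le2^i$.
- **Type 2.** We have $d/\mu_n\le\alpha V\le2^i$. By (8), $\lambda|\kappa|\le9d/S_i\le\mu_n/2$. So the situation in window $i$ satisfies (b).
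- **Type 3.** The gap is constantly $t$, so $t\le8d$. The situation in window $i$ satisfies (c). $\square$

### 3.2 Proof of Theorem 3.2

Fix an arbitrary $1$-Lipschitz trajectory $\gamma$. It need not be polygonal. Each bound in the theorem is a sum of two terms, and it suffices to prove the two terms separately.

The term $V$ is common to all three cases. Take $t=V+2d$, so that $B$ sleeps until after time $V$ and the slack, when defined, is at least $d$. Choose $p$ uniformly in the ball of radius $d$. The points seen by $A$ up to time $T$ are covered by at most $T/r+1$ balls of radius $2r$. For $T\le V$, rendezvous by time $T$ therefore has probability at most $1/16+2^nT/V$. So time $cV$ is needed.

The next three lemmas give the remaining terms.

**Lemma 3.6.** *In case 1, time $cd/|\tau-1|$ is needed.*

**Proof.** Take $v=1$, $Q=I$, $t=0$ and $|p|=d$. Then
$$\Delta(s)=(1-\tau)\gamma(s)+\tau\big(\gamma(s)-\gamma(s/\tau)\big).$$
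So $|\Delta(s)|\le2|\tau-1|s$, whereas rendezvous requires $|\Delta(s)|\ge d-r$. $\square$

In the next two lemmas, $U$ is a uniformly random element of $SO(n)$, and $p_0$ is a random vector independent of $U$. The instance has orientation $UQU^{-1}$ and home $Up_0$. Put $y=U^{-1}\gamma$. After applying $U^{-1}$, the condition for rendezvous becomes
$$|\Delta_U(s)-p_0|\le r,\qquad\text{where}\quad\Delta_U(s)=y(s)-vQ\,y(s-t).$$
The symbols $M$, $F$ and $N$ refer to the fixed matrix $Q$.

**Lemma 3.7.** *In case 2, time $c\alpha V$ is needed.*

**Proof.** Take $t=0$, so that $\Delta_U=My$. Let $f$ be a unit vector with $|M^{\mathsf T}f|=\mu_n$. Choose $p_0$ uniformly in the ball with center $(3d/4)f$ and radius $d/4$.

Put $s_j=jr/\mu_1$. If rendezvous occurs by time $T$, then for some $j\le T\mu_1/r$ we have
$$|My(s_j)-p_0|\le2r.\tag{9}$$
Inequality (9) implies $\langle My(s_j),f\rangle\ge d/4$. Hence $|\gamma(s_j)|\ge d/(4\mu_n)$, and in particular $j\ge1$. It also implies $|My(s_j)|\le2d$.

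Fix $j$ with $|\gamma(s_j)|\ge d/(4\mu_n)$. The direction of $y(s_j)$ is uniform. Write it in a basis of right singular vectors of $M$. The condition $|My(s_j)|\le2d$ forces its $l$-th coordinate to be at most $8\mu_n/\mu_l$ in absolute value. By Lemma 2.1, this has probability at most $C\prod_{l<n}(\mu_n/\mu_l)$.

Given $U$, inequality (9) has probability at most $(8r/d)^n$. Summing over $j$, the probability of rendezvous by time $T$ is at most
$$C\,\frac{T\mu_1}r\cdot\frac{\mu_n^{\,n-1}}{\mu_1\cdots\mu_{n-1}}\cdot\Big(\frac rd\Big)^n=\frac{CT}{\alpha V}.\qquad\square$$

The last lemma rests on the following idea. When the slack is small, the agents can meet only after moving almost straight for time $t$. But while they move almost straight in a useful direction, $\Delta$ moves slowly.

**Lemma 3.8.** *In case 3, time $cY$ is needed.*

**Proof.** If $e>d/16$, then $Y=O(V)$ and there is nothing more to prove. So assume $e\le d/16$, and take $t=d/2$. Let $p_0=au+p_N$, where the following are independent and uniform:

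- $u$ on the unit sphere of $F$;
- $a$ in $[t+r-2e,\ t+r-e]$;
- $p_N$ in the ball of radius $d/4$ in $N$.

Then $|p_0|\le d$ and $a\ge3d/8$, and the slack is at least $e$.

Put $z(s)=\gamma(s)-\gamma(s-t)$, so that $|z(s)|\le t$. Since $Q$ fixes $u$, we have
$$\langle\Delta_U(s),u\rangle=\langle U^{-1}z(s),u\rangle\le t.\tag{10}$$
At a time of rendezvous, this quantity is at least $a-r\ge t-2e$.

Call a time $s$ *straight* if $|z(s)|\ge t-2e$, and in this case put $\omega_s=z(s)/|z(s)|$. Straightness depends only on $\gamma$. Rendezvous can occur only at a straight time, and every straight time is at least $t/2$. Divide time into *blocks* $[jt/2,(j+1)t/2]$ with $j\ge1$. At most $2T/t$ blocks start by time $T$.

Fix a block containing a straight time. Let $s_0$ and $s_1$ be its first and last straight times, and put $\omega=\omega_{s_0}$.

**Claim 3.1.** *For every straight $s\in[s_0,s_1]$ we have $|\omega_s-\omega|\le C\theta$. Moreover, $\int_{s_0-t}^{s_1}|\gamma'-\omega|\le C\theta d$.*

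*Proof of the claim.* Since $|\gamma'|\le1$ almost everywhere, a straight time $s$ satisfies
$$\int_{s-t}^s|\gamma'-\omega_s|^2\le2\int_{s-t}^s\big(1-\langle\gamma',\omega_s\rangle\big)=2\big(t-|z(s)|\big)\le4e.$$
The intervals $[s-t,s]$ and $[s_0-t,s_0]$ share an interval of length at least $t/2$. The triangle inequality in $L^2$ on that interval gives $|\omega_s-\omega|\sqrt{t/2}\le4\sqrt e$. This is the first statement.

The intervals $[s_0-t,s_0]$ and $[s_1-t,s_1]$ cover $[s_0-t,s_1]$. The second statement follows from the first one and from the Cauchy–Schwarz inequality on these two intervals. $\star$

If rendezvous occurs at a time $s$ of the block, then $\langle U^{-1}\omega_s,u\rangle\ge1-4\theta^2$. So $|U^{-1}\omega_s-u|\le C\theta$. By Claim 3.1, the event
$$\mathcal E:\qquad|(U^{-1}\omega)_N|\le C\theta$$
must hold. This event depends only on $U$. By Lemma 2.1, it has probability at most $C\theta^k$.

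Fix $U$ satisfying $\mathcal E$. For almost every $s$,
$$\Delta_U'(s)=MU^{-1}\omega+U^{-1}\big(\gamma'(s)-\omega\big)-QU^{-1}\big(\gamma'(s-t)-\omega\big).$$
The first term has norm at most $C\theta$. By Claim 3.1, the curve $\Delta_U$ therefore has length at most $C\theta d$ on $[s_0,s_1]$. Since $h\le\theta d$, this part of the curve is covered by $C\theta d/h$ balls of radius $h$. These balls do not depend on $p_0$.

**Claim 3.2.** *For each of these balls, the probability over $p_0$ of a rendezvous with $\Delta_U(s)$ in the ball is at most $C(h/d)^{n-1}\rho/e$.*

*Proof of the claim.* Let $\xi$ be the center of the ball.

If $e\ge r$, then $h=\rho=r$, and rendezvous requires $|p_0-\xi|\le2r$. The density of $p_0$ is at most $C/(ed^{n-1})$, which gives the bound.

If $e<r$, then $\rho=e\le h$. At a time of rendezvous, the vector $w=p_0-\Delta_U(s)$ has norm at most $r$. By (10), it satisfies $\langle w,u\rangle\ge r-2e$. Hence $|w-ru|^2\le4re=4h^2$. Also $|a-r-t|\le2e\le2h$. It follows that $|tu+p_N-\xi|\le5h$. The point $tu+p_N$ is uniform on the product of a sphere of radius $d/2$ in $F$ and a ball of radius $d/4$ in $N$. So this inequality has probability at most $C(h/d)^{n-1}$. $\star$

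We sum over the balls and the blocks. The probability of rendezvous by time $T$ is at most
$$C\,\frac Td\cdot\theta^k\cdot\frac{\theta d}h\cdot\Big(\frac hd\Big)^{n-1}\frac\rho e=\frac{CT\,\theta^{k-1}\rho\,h^{n-2}}{d^n}\le\frac{CT}Y,\tag{11}$$
where we used $e=\theta^2d$ and (1). This is less than $1$ for $T=cY$. $\square$

Theorem 3.2 follows. The distributions of instances used above do not depend on $\gamma$. Hence the same lower bounds hold for the expected time of agents that share a common random string.

## 4 What Is Left Out

An instance of none of the three types is synchronous, has a singular matrix $M$, and has slack at most $0$. The next theorem describes these instances. It extends the characterization of [5] to all dimensions.

**Theorem 4.1.** *An instance in $\mathbb R^n$ is infeasible if and only if it is synchronous, $Q$ has eigenvalue $1$, and its slack is negative. For each such $Q$, no single algorithm solves all instances with slack $0$ and orientation conjugate to $Q$.*

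**Proof.** Instances of types 1, 2 and 3 are feasible by Theorem 3.1. For any other instance,
$$\Delta(s)_F=\big(\gamma(s)-\gamma(s-t)\big)_F,$$
and this vector has norm at most $t$. So negative slack makes rendezvous impossible.

Suppose that the slack is $0$. Choose $x\in N$ with $Mx=p_N$, and put $u=p_F/|p_F|$. Let each agent go to $x$ and then move by $tu$, in its own coordinates. When $A$ finishes, $\Delta=p_N+tu$, which is at distance $r$ from $p$. So the instance is feasible.

For the last statement, use the distribution of Lemma 3.8 with $a=t+r$. By (10), rendezvous at time $s$ forces $p_0-\Delta_U(s)=ru$. For every $e\le\min\{r,d/16\}$, the agents would then also meet by time $s$ for any $a\in[t+r-2e,\ t+r-e]$. By (11), the probability of rendezvous by time $T$ is at most $CT/Y$ for all such $e$. As $e\to0$, the quantity $Y$ tends to infinity. Thus any given algorithm solves these instances with probability $0$. $\square$

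In the plane, synchronous agents with the same chirality and different orientations can always meet. This is false in $\mathbb R^3$, where every rotation has an axis. There the delay must compensate for the offset of the homes along the axis. For a fixed nontrivial rotation, the worst-case time grows as $e^{-2}$ near the threshold, up to a polylogarithmic factor.

## 5 Conclusion

A single algorithm achieves rendezvous in nearly optimal time for each way in which two anonymous agents can differ. We assumed, as in [5], that a sleeping agent can be seen. If agents appear only at their wake-up, as in [14], Theorem 3.1 holds with $W_j+v+t$ in place of $W_j+v$. It suffices to choose $i$ with $H_i\ge t$ in its proof.

Three questions remain open.

First, we have not optimized the exponent $8$. Some logarithmic loss is unavoidable. Pelc [11] proved that, in the plane with $d$ and $r$ unknown, finding even a motionless target takes time $\Omega((\log d+\log\frac1r)\,d^2/r)$ for infinitely many pairs $(d,r)$. What is the exact overhead for rendezvous?

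Second, our bounds are tight in the worst case over the attributes that they do not involve. Particular combinations of differences may allow faster rendezvous, and it would be interesting to determine the time for each combination. Removing the factor $\alpha$ between our bounds for type 3 in dimension $n\ge3$ is a question of this kind.

Third, the cores are computable but not explicit. Can the same bounds be reached by simple explicit curves, such as the spirals used in classical search [10]?
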